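# Arbitrary Lattice Transitions of Indirect Excitons from One Magnetic Film and One Bias Field

Claude

*Autonomous unpublished manuscript*

## Abstract

We show theoretically that one permanent magnetic film can store any finite number of prescribed lattice potentials for indirect excitons, and that a uniform bias field along one fixed axis selects among them. The transition from a two-dimensional to a one-dimensional lattice is the simplest case. The potentials are written into the slowly varying envelopes of fine crossed gratings, and the same design works for every hole g-factor and dipole length. We prove that the interacting gas is unitarily equivalent to the prescribed lattice gas, up to a relative error proportional to the grating amplitude. The bound is uniform in particle number, sample size and interaction strength. We also bound the error during a bias sweep and prove that lattices based on the local Zeeman energy cannot provide such control. The result is asymptotic, and the resulting lattices are shallow.

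PACS number(s): 71.35.Ji, 71.70.Ej, 37.10.Jk

## Introduction

Indirect excitons in coupled quantum wells are long-lived dipolar bosons that can be placed in artificial lattices. Patterned gates produce several lattice geometries,¹ in which Mott and checkerboard insulators have been reported.² Stray fields of small magnets offer another means of confinement.³ Abdelrahman and Ham reported magnetic lattices of indirect excitons,⁴ and then a transition from a two-dimensional (2D) to a one-dimensional (1D) luminescence pattern under an in-plane bias field.⁵

Bias control has been developed furthest for atoms.⁶⁻⁹ Schmied *et al.* optimized films for prescribed trap arrays with independently tunable barriers,⁷ and Leung *et al.* calculated the biasing of such a square lattice into 1D channels.⁸ In semiconductors, Knörzer *et al.* proposed lattices tuned by high-frequency magnetic driving.¹⁰ Panzeri *et al.* recently changed the geometry of magnetic domain lattices by switching the magnetization itself.¹¹ When the film is rigid and the bias is the only control, however, existing designs rely on the local Zeeman energy. The three components of the stray field then fix the potential at every bias.

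In this article we remove that restriction. We use the second-order potential of a rapidly oscillating field, an idea that goes back to Kapitza¹² and is well understood for one particle in a scalar potential.¹³⁻¹⁵ Two things are new. The first is a film whose second-order potential follows an arbitrary prescribed function of position and bias. The second is an error bound for the full spin-dependent, dipolar many-body problem that does not deteriorate with the number of excitons.

## Two-Dimensional Magnetic Lattices and Their Limits

We treat the exciton as a point dipole $ed\,\hat z$ of mass $m$, with an electron spin and a conserved heavy-hole spin:

$$H=\frac{(\mathbf p-ed\,\hat z\times\mathbf B)^2}{2m}+\mu\left[\sigma_xB_x+\sigma_yB_y+(\gamma\sigma_z+\eta)B_z\right].\tag{1}$$

Here $\mu=g\mu_B/2$, where $g$ is the in-plane electron g-factor. The parameter $\gamma$ describes its anisotropy, and $\eta$ is the relative hole Zeeman coupling. All excitons have the same hole spin, and the film magnetization is rigid. Exchange, spin-orbit coupling, diamagnetic shifts, disorder and recombination are neglected.

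Choose a length $\ell$. We measure distances in units of $\ell/2\pi$, energies in units of $E_\ell=\hbar^2(2\pi/\ell)^2/2m$, and fields in units of $E_\ell/\mu$. A film of thickness $\tau$ at height $z_0$, with perpendicular magnetization $M$ in field units, produces in the exciton plane the field

$$\mathbf b=(\partial_x\varphi,\ \partial_y\varphi,\ \sqrt{-\nabla^2}\,\varphi),\qquad \varphi_{\mathbf k}=\frac{e^{-kz_0}(1-e^{-k\tau})}{2k}\,M_{\mathbf k}.\tag{2}$$

A bias $B_0\hat x$ gives the Zeeman splitting $\delta=2\mu B_0/E_\ell$. Its constant vector potential is removed by a gauge transformation. Up to a constant, Eq. (1) becomes

$$h_\delta=(-i\nabla-\lambda\,\hat z\times\nabla\varphi)^2+\delta Q+W,\qquad W=b_x\sigma_x+b_y\sigma_y+b_z(\gamma\sigma_z+\eta),\tag{3}$$

with $Q=(1+\sigma_x)/2$ and $\lambda=\pi\hbar ed/(m\mu\ell)$.

In a conventional magnetic lattice the spin follows the local field. Allowing also for a fixed gate potential $V_g$, the lattice potential is

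$$V_{\rm loc}=\pm\sqrt P+\eta b_z+V_g,\qquad P=(\delta/2+b_x)^2+b_y^2+\gamma^2b_z^2.\tag{4}$$

The field-modulus potential of Refs. 5–9 is the case $\gamma=1$, $\eta=V_g=0$. In a fixed plane, Eq. (4) has three limitations.

*First, a sweep of the bias reverses the energy order of two points at most twice, whatever the field sources.* The energy difference of the points is $\pm(\sqrt P-\sqrt{\tilde P}-c)$, where $P$ and $\tilde P$ are monic quadratics in $\delta/2$ and $c$ is constant. Suppose it has three zeros. If $c=0$, the affine function $P-\tilde P$ vanishes identically. If $c\ne0$, the quadratic equation $4c^2P=(P-\tilde P+c^2)^2$ has three roots and is an identity. Then $P$ is a perfect square, and by symmetry so is $\tilde P$, which makes the difference monotone. In neither case does it change sign three times. The sequence $V,-V,V,-V$ at increasing biases therefore cannot be approximated with an error below half the depth of $V$.

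*Second, three bias components do not suffice for arbitrary sequences.* For $c\ge0$, the inequality $\sqrt P>\sqrt{\tilde P}+c$ is equivalent to

$$P-\tilde P-c^2>0\quad\text{and}\quad(P-\tilde P-c^2)^2-4c^2\tilde P>0.$$

For $c<0$ we exchange the two points. These polynomials in the bias vector have 4 and 10 coefficients. Any $N$ biases define $N$ hyperplanes in each coefficient space, so only $O(N^{14})$ sequences of strict orderings occur among all pairs of points. A prescribed list of $N$ potentials can require all $2^N$.

*Third, a strong hole coupling prevents the 2D to 1D transition itself.* Take one film, $V_g=0$ and any bias. Let $D$ denote the change of a function under a fixed translation, and let $\|\cdot\|$ be the $L^2$ norm. Equation (2) gives $\|D\mathbf b_\parallel\|=\|Db_z\|$, and the triangle inequality then gives

$$\left(|\eta|-\sqrt{1+\gamma^2}\right)\|Db_z\|\le\|DV_{\rm loc}\|\le\left(|\eta|+\sqrt{1+\gamma^2}\right)\|Db_z\|.\tag{5}$$

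For $\gamma=1$ and $|\eta|=4$, the exchange ratio of (Cd,Mn)Te,¹⁶ no bias changes the corrugation along any direction by more than a factor of 2.1.

## Multiplexed Magnetic Lattices

Fix a bias window $0<\delta_-\le\delta\le\delta_+$ and distinct positive integers $\kappa_1,\dots,\kappa_N$. Let $v_1,\dots,v_N$ be real-analytic functions of $\mathbf s=(s_1,s_2)$ with period $2\pi$ in each variable, and choose constants $a_j>\max|v_j|$. For an integer $n$ and an amplitude $\varepsilon\ge1/n$, our film is defined by

$$\varphi=\varepsilon\sum_{j=1}^N\left[p_j(\mathbf r/n)\cos\kappa_jx+q_j(\mathbf r/n)\cos\kappa_jy\right],\tag{6}$$

$$p_j=\sqrt{2(a_j-v_j)},\qquad q_j=\sqrt{2(a_j+v_j)}.$$

Each term is a pair of crossed carrier gratings of constant total intensity. The information is stored in their imbalance $v_j$, which has the physical period $n\ell$.

Such a film exists. Inverting Eq. (2) gives $|M_{\mathbf k}|\le2(k+1/\tau)e^{kz_0}|\varphi_{\mathbf k}|$. The Fourier coefficients of $p_j$ and $q_j$ decay exponentially, so $\sum|M_{\mathbf k}|=O(\varepsilon)$ for large $n$. Adding half the saturation magnetization $M_s$ produces no stray field and, for small $\varepsilon$, puts $M$ between $0$ and $M_s$.

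An array of holes with the same local filling fraction can replace this graded film. As its pitch decreases, each $M_{\mathbf k}$ converges, and the factor $e^{-kz_0}$ makes the fields converge uniformly. The derivation below tolerates a field error $O(\varepsilon^3)$.

We will show that the excitons see the potential $\varepsilon^2[V_\delta(\mathbf r/n)+\omega_\delta]$, where

$$V_\delta(\mathbf s)=\sum_{j=1}^N\frac{\delta}{\delta+\kappa_j^2}\,v_j(\mathbf s),\tag{7}$$

$$\omega_\delta=\sum_{j=1}^Na_j\left[2\lambda^2\kappa_j^2-1-2\eta^2-\frac{(1+2\gamma^2)\kappa_j^2}{\kappa_j^2+\delta}\right].\tag{8}$$

The mechanism is as follows. The in-plane field of the $x$ carrier conserves the spin, so virtual scattering from it costs $\kappa_j^2$. That of the $y$ carrier flips the spin and costs $\kappa_j^2+\delta$. Pattern $v_j$ thus appears as the Zeeman splitting passes the recoil energy of its carriers. The parameters $\gamma$, $\eta$ and $\lambda$ enter only the spatial constant $\omega_\delta$.

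To state the result precisely, place $K$ excitons on a torus made of any number of cells of side $2\pi n$, with periodic or Bloch boundary conditions. Let $\mathcal U=\sum_{i<k}U(r_{ik})$, where $r_{ik}$ is the distance on the torus and the spin-independent interaction satisfies

$$U\ge0,\qquad|rU'(r)|\le3U(r).\tag{9}$$

This includes $1/r^3$ at any strength. It also includes the bilayer interaction $r^{-1}-(r^2+d^2)^{-1/2}=\frac12\int_0^{d^2}(r^2+t)^{-3/2}dt$, since each integrand obeys Eq. (9). Define the actual Hamiltonian, the target Hamiltonian and a reference energy by

$$\mathcal H=\sum_i\left(h_{\delta,i}-\varepsilon^2\omega_\delta\right)+\mathcal U,$$

$$\mathcal H_0=\sum_i\left[-\nabla_i^2+\varepsilon^2V_\delta(\mathbf r_i/n)+\delta Q_i\right]+\mathcal U,$$

$$\mathcal N=\sum_i\left(-\nabla_i^2+\varepsilon^2+Q_i\right)+\mathcal U.$$

The spins decouple in $\mathcal H_0$. Its sector with all $Q_i=0$ is the spinless dipolar gas in the lattice $\varepsilon^2V_\delta$.

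**Main result.** *There are constants $C,\varepsilon_0>0$ such that, for $1/n\le\varepsilon\le\varepsilon_0$ and every $\delta$ in the window, a one-particle unitary $T_\delta$ exists for which $\mathcal T=T_\delta^{\otimes K}$ satisfies*

$$-C\varepsilon\,\mathcal N\ \le\ \mathcal T^\dagger\mathcal H\,\mathcal T-\mathcal H_0\ \le\ C\varepsilon\,\mathcal N\tag{10}$$

*as quadratic forms. The map $T_\delta$ displaces an exciton by $O(\varepsilon)$ and rotates its spin by $O(\varepsilon)$. The constants depend only on $v_j,a_j,\kappa_j,\delta_\pm,\gamma,\eta,\lambda$. They do not depend on $n$, $K$, $U$ or the size of the torus.*

The proof uses a spin rotation of Schrieffer–Wolff type¹⁷ and a coordinate change with a prescribed Jacobian, in the spirit of Moser.¹⁸ Below, $C$ denotes any constant with the stated dependence.

*Negligible terms.* Choose spin states with $\sigma_x|0\rangle=-|0\rangle$ and $|1\rangle=\sigma_z|0\rangle$. For $\Phi=f_0|0\rangle+f_1|1\rangle$ put

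$$\|\Phi\|_*^2=\|\nabla\Phi\|^2+\varepsilon^2\|\Phi\|^2+\|f_1\|^2.$$

Call a term negligible if it is bounded by $C\varepsilon\|\Phi\|_*^2$, and write $\simeq$ for equality up to such terms. In particular, $\varepsilon$ times a product of any two factors from $\|\nabla\Phi\|$, $\varepsilon\|\Phi\|$ and $\|f_1\|$ is negligible.

Functions of $(\mathbf s,\boldsymbol\theta)$ are evaluated at $\mathbf s=\mathbf r/n$ and $\boldsymbol\theta=\mathbf r$, so that $\nabla=\nabla_\theta+n^{-1}\nabla_s$. Brackets $\langle\cdot\rangle$ denote the average over $\boldsymbol\theta$. Let $Z$ be smooth in $\mathbf s$ and a trigonometric polynomial in $\boldsymbol\theta$. Write $Z-\langle Z\rangle=\nabla_\theta\cdot\mathbf X=\nabla\cdot\mathbf X-n^{-1}\nabla_s\cdot\mathbf X$. Integration by parts and $1/n\le\varepsilon$ give

$$\varepsilon^2\int\Phi^\dagger Z\Phi\simeq\varepsilon^2\int\Phi^\dagger\langle Z\rangle\Phi.\tag{11}$$

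*Expansion of the field.* For $\mathbf k\ne0$ and any $\mathbf k'$,

$$0\le|\mathbf k+\mathbf k'|-k-\hat{\mathbf k}\cdot\mathbf k'\le k'^2/2k.$$

Applying this to the Fourier series of Eq. (6) gives $\mathbf b=\varepsilon\mathbf b^0+(\varepsilon/n)\mathbf b^1+O(\varepsilon^3)$ uniformly, with $\langle\mathbf b^1\rangle=0$ and

$$\mathbf b^0=\sum_j\kappa_j\left(-p_j\sin\kappa_j\theta_1,\ -q_j\sin\kappa_j\theta_2,\ p_j\cos\kappa_j\theta_1+q_j\cos\kappa_j\theta_2\right).\tag{12}$$

By Eq. (11), $W$ can be replaced by $\varepsilon W^0$, where $W^0$ is built from $\mathbf b^0$. The matrix elements we need are

$$u=W^0_{00}=-b_x^0+\eta b_z^0,\qquad w=W^0_{10}=\gamma b_z^0+ib_y^0.$$

Their parts with carrier number $\kappa_j$ are denoted by $u_j$ and $w_j$.

*Orbital coupling.* After integration by parts, the term of Eq. (3) linear in $\lambda$ has magnitude

$$4\left|\lambda\int\varphi\,\mathrm{Im}(\partial_x\Phi^\dagger\partial_y\Phi)\right|\le2|\lambda|\max|\varphi|\,\|\nabla\Phi\|^2,$$

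which is negligible. The term $\lambda^2|\nabla\varphi|^2$ is averaged using Eq. (11). The quadratic form of $h_\delta$ is therefore

$$h_\delta[\Phi]\simeq\|\nabla\Phi\|^2+\delta\|f_1\|^2+\int\Phi^\dagger\left(\varepsilon W^0+\varepsilon^2\lambda^2\langle|\mathbf b^0_\parallel|^2\rangle\right)\Phi.\tag{13}$$

Each of the three substitutions below is bounded in $\|\cdot\|_*$, as is its inverse, uniformly in $\varepsilon$ and $n$. Negligible terms thus remain negligible.

*Spin rotation.* Let

$$R=e^{\varepsilon Y},\qquad Y=\beta|1\rangle\langle0|-\bar\beta|0\rangle\langle1|,\qquad\beta=-\sum_j\frac{w_j}{\kappa_j^2+\delta}.$$

Then $R^\dagger\nabla R=\varepsilon\nabla_\theta Y+O(\varepsilon^2)$ and $R^\dagger W^0R=W^0+\varepsilon[W^0,Y]+O(\varepsilon^2)$. The $|1\rangle$ component of $R\Phi$ is $f_1+\varepsilon\beta f_0+O(\varepsilon^2|\Phi|)$. Hence

$$\|\nabla(R\Phi)\|^2\simeq\|\nabla\Phi\|^2-2\varepsilon\,\mathrm{Re}\!\int\bar f_1(\nabla_\theta^2\beta)f_0+\varepsilon^2\!\int|\nabla_\theta\beta|^2|f_0|^2,$$

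$$\delta\|QR\Phi\|^2\simeq\delta\|f_1\|^2+2\varepsilon\delta\,\mathrm{Re}\!\int\bar f_1\beta f_0+\varepsilon^2\delta\!\int|\beta|^2|f_0|^2,$$

$$\varepsilon\!\int(R\Phi)^\dagger W^0R\Phi\simeq\varepsilon\!\int u|f_0|^2+2\varepsilon\,\mathrm{Re}\!\int\bar f_1wf_0+2\varepsilon^2\!\int\mathrm{Re}(\bar\beta w)|f_0|^2.$$

In the first line we integrated $\nabla\bar f_1\cdot(\nabla_\theta\beta)f_0$ by parts. The omitted pieces are at most $C\varepsilon\|f_1\|(\|\nabla f_0\|+\|f_0\|/n)$.

The terms containing $\bar f_1f_0$ cancel, because $(\delta-\nabla_\theta^2)\beta=-w$. We average the terms of order $\varepsilon^2$ and replace $|f_0|^2$ by $|\Phi|^2$, at a cost $C\varepsilon\|f_1\|^2$. This gives

$$h_\delta[R\Phi]\simeq\|\nabla\Phi\|^2+\delta\|f_1\|^2+\int(\varepsilon u+\varepsilon^2S)|\Phi|^2,\tag{14}$$

$$S=\lambda^2\langle|\mathbf b^0_\parallel|^2\rangle-\sum_j\frac{\langle|w_j|^2\rangle}{\kappa_j^2+\delta}.$$

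*Coordinate change.* It remains to remove $\varepsilon u$. Put

$$\alpha=-\sum_j\frac{u_j}{\kappa_j^2},\qquad\boldsymbol\xi=2\sum_j\frac{\nabla_\theta u_j}{\kappa_j^4},\qquad F(\mathbf r)=\mathbf r+\varepsilon\boldsymbol\xi,\qquad J=\sqrt{\det F'}.$$

Then $\nabla_\theta^2\alpha=u$ and $\nabla_\theta\cdot\boldsymbol\xi=2\alpha$. Since $F'=1+O(\varepsilon)$ and $\boldsymbol\xi$ is periodic, $F$ is a diffeomorphism of the torus for small $\varepsilon$. Moreover $J=1+\varepsilon\alpha+O(\varepsilon^2)$ and $\nabla J=\varepsilon\nabla_\theta\alpha+O(\varepsilon^2)$, so

$$\|\nabla(J\Phi)\|^2\simeq\|\nabla\Phi\|^2+\varepsilon\!\int\nabla_\theta\alpha\cdot\nabla|\Phi|^2+\varepsilon^2\!\int|\nabla_\theta\alpha|^2|\Phi|^2.$$

The middle term equals $-\varepsilon\int(u+n^{-1}\nabla_s\cdot\nabla_\theta\alpha)|\Phi|^2$. Its second part is negligible by Eq. (11). Its first part cancels the leading term of $\varepsilon uJ^2=\varepsilon u+2\varepsilon^2u\alpha+O(\varepsilon^3)$. What remains at order $\varepsilon^2$ has the average

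$$\langle|\nabla_\theta\alpha|^2+2u\alpha\rangle=-\sum_j\langle u_j^2\rangle/\kappa_j^2.$$

From Eq. (12),

$$\langle u_j^2\rangle=\kappa_j^2\left[(1+2\eta^2)a_j-v_j\right],\qquad\langle|w_j|^2\rangle=\kappa_j^2\left[(1+2\gamma^2)a_j+v_j\right],$$

and $\langle|\mathbf b^0_\parallel|^2\rangle=2\sum_j\kappa_j^2a_j$. Therefore $S-\sum_j\langle u_j^2\rangle/\kappa_j^2=V_\delta+\omega_\delta$, and

$$h_\delta[RJ\Phi]\simeq\|\nabla\Phi\|^2+\delta\|f_1\|^2+\varepsilon^2\!\int(V_\delta+\omega_\delta)|\Phi|^2.\tag{15}$$

Now define $T_\delta\Phi=RJ\,(\Phi\circ F)$, which is exactly unitary. Replace $\Phi$ by $\Phi\circ F$ in Eq. (15) and change variables. Each coefficient on the right changes by $O(\varepsilon)$ times its own order, which is negligible. This proves Eq. (10) for one exciton.

*Interactions.* Because $T_\delta$ is unitary, $\mathcal T^\dagger h_{\delta,i}\mathcal T=(T_\delta^\dagger h_\delta T_\delta)_i$. The one-particle inequalities therefore add with no extra factor of $K$. The transformed pair potential is $U$ evaluated at the distance between $F^{-1}(\mathbf r_i)$ and $F^{-1}(\mathbf r_k)$. This distance is $r_{ik}[1+O(\varepsilon)]$, however small $r_{ik}$ is. Equation (9) then gives $|\mathcal T^\dagger\mathcal U\mathcal T-\mathcal U|\le C\varepsilon\,\mathcal U$, which completes the proof. ∎

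## Realization of On-demand Lattice Transitions

Equation (7) can be inverted. Prescribe distinct biases $\delta_1,\dots,\delta_N$ and arbitrary real-analytic $2\pi$-periodic potentials $V^{(1)},\dots,V^{(N)}$. With $\Pi(\delta)=\prod_j(\delta+\kappa_j^2)$, set

$$G(\delta,\mathbf s)=\sum_iV^{(i)}(\mathbf s)\frac{\Pi(\delta_i)}{\delta_i}\prod_{k\ne i}\frac{\delta-\delta_k}{\delta_i-\delta_k},\qquad v_j=\frac{G(-\kappa_j^2,\mathbf s)}{\Pi'(-\kappa_j^2)}.\tag{16}$$

Since $G$ has degree below $N$ in $\delta$, partial fractions give $V_\delta=\delta G/\Pi$. Hence $V_{\delta_i}=V^{(i)}$ for every $i$. *Thus $N$ carrier pairs store any $N$ such lattices, at any $N$ chosen biases.*

*Every continuous family of periodic potentials over the bias window can also be approximated uniformly.* To see this, take $\kappa_j=j$, and suppose a signed measure $\nu$ on the window annihilates every $\delta/(\delta+j^2)$. The function $\int\delta\,d\nu/(\delta+\zeta)$ is analytic at $\zeta=\infty$, and its zeros accumulate there, so it vanishes identically. All moments of $\delta\,d\nu$ then vanish, and $\nu=0$. By the Hahn–Banach theorem, the functions $\delta/(\delta+j^2)$ span a dense subspace of $C[\delta_-,\delta_+]$. Their products with trigonometric polynomials in $\mathbf s$ therefore span a dense subspace of the continuous families.

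As an example, take two carrier pairs with $\kappa_1=1$, $\kappa_2=2$ and

$$v_1=\tfrac{10}9(5\cos s_1-2\cos s_2),\qquad v_2=\tfrac{10}9(5\cos s_2-8\cos s_1).$$

Then

$$V_\delta=\frac{10\,\delta\left[(4-\delta)\cos s_1+(\delta-1)\cos s_2\right]}{3(\delta+1)(\delta+4)}.\tag{17}$$

| Bias $\delta$ | Potential $V_\delta$ | Lattice |
|---|---|---|
| $1$ | $\cos s_1$ | 1D, uniform channels along $y$ |
| $5/2$ | $\frac{50}{91}(\cos s_1+\cos s_2)$ | 2D, square |
| $4$ | $\cos s_2$ | 1D, uniform channels along $x$ |

One sweep contains a transition of the kind reported in Ref. 5 together with the perpendicular one, without rotating the field. It works for every $\eta$, including the values for which Eq. (5) excludes a conventional transition.

The spectra follow the prescribed potentials. Let $c=1+\max|V_\delta|$, with the maximum taken over positions and biases. Then $\mathcal N$ and $\mathcal H_0+c\varepsilon^2K$ bound each other up to constant factors. Equation (10) and the min-max principle give, for all ordered eigenvalues of $\mathcal H$ and $\mathcal H_0$,

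$$|E_i-E_i^0|\le C\varepsilon\,(E_i^0+c\varepsilon^2K).\tag{18}$$

This holds for bosons, since $\mathcal T$ commutes with permutations. After division by $K$, it controls the energy per exciton in the thermodynamic limit. If $\varepsilon n$ is held fixed, the lattice has any chosen depth in its own recoil units. In those units each Bloch band is reproduced with an error $O(1/n)$.

The motion during a sweep is also reproduced. A changing in-plane field exerts a uniform induction force of magnitude $|ed\dot B_0|$ on each dipole. We assume that this force is compensated, for example by a uniform gradient of the gate field. Let $\delta(t)$ be continuously differentiable within the window, and put $\Lambda=\int_0^t|\dot\delta|\,dt'$. Let the normalized states $\Psi$ and $\Phi$ evolve under $\mathcal H$ and $\mathcal H_0$, with $\Psi(0)=\mathcal T\Phi(0)$. With time in units of $\hbar/E_\ell$,

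$$\|\Psi(t)-\mathcal T\Phi(t)\|^2\le C\varepsilon\left(t\,e^{C\Lambda}\,\mathcal N[\Phi(0)]+K\Lambda\right).\tag{19}$$

To prove this, note that $T_\delta^\dagger QT_\delta\le C(Q+\varepsilon^2)$. After decreasing $\varepsilon_0$ if necessary, Eq. (10) implies $\pm\partial_\delta\mathcal H\le C(\mathcal H+c\varepsilon^2K)$. The same bound holds for $\mathcal H_0$. Gronwall's inequality then bounds both $\mathcal N[\mathcal T^\dagger\Psi]$ and $\mathcal N[\Phi]$ by $Ce^{C\Lambda}\mathcal N[\Phi(0)]$. Next,

$$\frac d{dt}(\Psi,\mathcal T\Phi)=i\left(\mathcal T^\dagger\Psi,(\mathcal T^\dagger\mathcal H\mathcal T-\mathcal H_0)\Phi\right)+(\Psi,\dot{\mathcal T}\Phi).$$

By Eq. (10), the first term has magnitude at most $C\varepsilon\,(\mathcal N[\mathcal T^\dagger\Psi]\,\mathcal N[\Phi])^{1/2}$. The second has magnitude at most $C\varepsilon K|\dot\delta|$, because only $R$ depends on $\delta$. This calculation holds for initial states in the respective operator domains, and its integrated form extends by density to all finite-energy states. Equation (19) follows from $\|\Psi-\mathcal T\Phi\|^2=2-2\,\mathrm{Re}(\Psi,\mathcal T\Phi)$.

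For bounded $\Lambda$, lattice-scale energies $\mathcal N\sim K\varepsilon^2$ and times $t\sim\varepsilon^{-2}$, the right side of Eq. (19) is $O(K\varepsilon)$. The sweep need not be slow.

Storing many lattices in a fixed window has a price. Suppose the difference $V_\delta(\mathbf s)-V_\delta(\mathbf s')$ alternates in sign at $L$ biases, with magnitude at least 2. It is analytic and bounded by $2\sum_ja_j$ for $\mathrm{Re}\,\delta>0$, and it has $L-1$ zeros $\zeta_i$ in the window. Dividing by $\prod_i(\delta-\zeta_i)/(\delta+\zeta_i)$ and applying the maximum principle gives

$$\sum_ja_j\ge\left(\frac{\delta_++\delta_-}{\delta_+-\delta_-}\right)^{L-1}.\tag{20}$$

At fixed carrier intensity, the depth available for such a sequence therefore falls exponentially with its length.

The absolute energies are also small. For $m$ equal to half the free-electron mass and $\ell=100$ nm, $E_\ell\approx0.3$ meV. With an effective $g\approx100$, as in dilute magnetic semiconductors,¹⁰˒¹⁶ the sweep in Eq. (17) runs from about 50 to 210 mT. An amplitude $\varepsilon$ of a few hundredths gives $\varepsilon^2E_\ell<1\ \mu$eV, which calls for millikelvin temperatures and very low disorder. These figures indicate scales only. We have not evaluated $C$ or $\varepsilon_0$, and we claim neither feasibility in present samples nor an explanation of the 13 K data of Ref. 5. Equation (10) also covers neutral spin-1/2 particles confined to a plane, for which $\gamma=1$ and $\eta=\lambda=0$.

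## Conclusion

Within the model of Eq. (1), one rigid film and one bias component can produce any finite sequence of exciton lattices with a common square period, and can approximate any continuous passage between them. Lattices governed by the local Zeeman energy cannot do this, even with additional films and a fixed gate pattern. The film is given in closed form. The equivalence to the prescribed lattice gas has a relative error $O(\varepsilon)$ for any number of interacting excitons, at a depth of order $\varepsilon^2E_\ell$. Whether the same freedom survives at depths comparable to $E_\ell$ remains open.
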